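\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\cN}{\mathcal N}
\newcommand{\tN}{\widetilde{\mathcal N}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cW}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Lip}{Lip}

\title[Entropy and the singular set]{Entropy and the size of the singular set of minimizing harmonic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of two theorems of Mazowiecka, Mi\'skiewicz, and Schikorra on minimizing harmonic maps $u\colon\Omega\subset\R^n\to\cN$ with trace $\vp$:
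\begin{enumerate}
\item the linear law $\cH^{n-3}(\sing u)\le C[\vp]^p_{W^{s,p}(\partial\Omega)}$, for targets with finite fundamental group;
\item the stability of the singular set under perturbations of $\vp$, for $\cN=\Sph^2$.
\end{enumerate}
Both are obtained for all $s\in(\frac12,1]$ and $sp\ge2$, in place of $sp=n-1$. The interior measure bound of Naber and Valtorta is not assumed. We derive it from the entropy formula for the heat equation, without any Reifenberg theorem.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\cN\subset\R^d$ be a closed connected Riemannian manifold and $\Omega\subset\R^n$, $n\ge3$, a bounded domain. We call $u\in W^{1,2}(\Omega,\cN)$ a \emph{minimizer} if no $\cN$-valued map with the same trace has smaller energy
\[
E(u)=\int_\Omega|\nabla u|^2\dd x .
\]
Schoen and Uhlenbeck \cite{SU1} proved that a minimizer is smooth outside a relatively closed set $\sing u$ of dimension at most $n-3$. This dimension is attained by the map
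\[
\Psi\colon\R^3\times\R^{n-3}\to\Sph^2,\qquad \Psi(x',x'')=\frac{x'}{|x'|}.
\]

For $n=3$ and $\cN=\Sph^2$, Almgren and Lieb \cite{AL} bounded the number of singular points by a multiple of the Dirichlet energy of the trace. Hardt and Lin \cite{HL89} showed that, when the minimizer is unique, this number survives small Lipschitz perturbations of the trace. Much later, Naber and Valtorta \cite{NV} obtained interior bounds for $\cH^{n-3}(\sing u)$ in all dimensions. Building on their work, Mazowiecka, Mi\'skiewicz, and Schikorra \cite{MMS} extended both three-dimensional results to every $n$. The purpose of this paper is to reprove their two theorems by a simpler method.

For $0<s<1$ we write
\[
[\vp]^p_{W^{s,p}(\partial\Omega)}=\int_{\partial\Omega}\int_{\partial\Omega}\frac{|\vp(x)-\vp(y)|^p}{|x-y|^{n-1+sp}}\dd x\dd y,
\qquad
[\vp]^p_{W^{1,p}(\partial\Omega)}=\int_{\partial\Omega}|\nabla\vp|^p .
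\]
We let $\mu_u=\cH^{n-3}\llcorner\sing u$, and we compare finite measures in the metric
\[
d_W(\mu,\nu)=\sup\Big\{\int h\dd\mu-\int h\dd\nu\colon |h|\le1,\ |\nabla h|\le1\Big\}.
\]
In both theorems $\Omega$ is a bounded domain with $C^1$ boundary, and
\[
\tfrac12<s\le1,\qquad p<\infty,\qquad sp\ge2 .
\]

\begin{theorem}[Stability]\label{th:stab}
Let $u_k\colon\Omega\to\Sph^2$ be minimizers whose traces $\vp_k$ converge to $\vp$ in $W^{s,p}(\partial\Omega)$. Then a subsequence converges in $W^{1,2}(\Omega)$ to a minimizer $u$ with trace $\vp$, and along any such subsequence $d_W(\mu_{u_k},\mu_u)\to0$.

In particular, suppose that $\vp$ has a unique minimizer $u$. Then for each $\eps>0$ there is $\delta>0$ such that every minimizer $v$ whose trace $\psi$ satisfies $\|\psi-\vp\|_{W^{s,p}(\partial\Omega)}<\delta$ has $d_W(\mu_v,\mu_u)<\eps$.
\end{theorem}

\begin{theorem}[Linear law]\label{th:law}
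Let $\pi_1(\cN)$ be finite, and if $s=1$ let $\partial\Omega$ be connected. Then every minimizer $u\colon\Omega\to\cN$ with trace $\vp$ satisfies
\[
\cH^{n-3}(\sing u)\le C(\Omega,\cN,s,p)\,[\vp]^p_{W^{s,p}(\partial\Omega)} .
\]
\end{theorem}

Theorems 1.1 and 1.2 of \cite{MMS} are the cases $(s,p)=(1,n-1)$ and $sp=n-1$, respectively. The choice $(s,p)=(1,2)$ in Theorem \ref{th:law} gives the case $k=3$ of the conjecture in \cite[Section 10.2]{MMS}. Connectedness of $\partial\Omega$ for $s=1$ is used tacitly in \cite{MMS}, where a trace with zero seminorm is taken to be constant. Section \ref{s:final} shows that it cannot be omitted.

The proofs in \cite{MMS} quote the measure bound, the best approximation theorem, and the rectifiable Reifenberg theorem of \cite{NV}, as well as the structure theory of \cite{Mis}. As far as we know, the existing proofs of the measure bound all pass through a Reifenberg-type theorem and an inductive covering; see \cite{NV18,DV}. We use none of these results. Instead we run the heat flow from a probability measure on $\sing u$. The monotonicity formula for $u$ shows that the entropy of this flow is almost monotone. This one inequality gives the interior bound, and also the sharp constant needed for stability.

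Near the boundary, \cite{MMS} follows \cite{AL} and uses regularity away from ``hot spots'' together with a special covering lemma. We replace both by a single regularity criterion, stated in a norm of order $\sigma<s$. The gap between $\sigma$ and $s$ turns the sum over scales into a geometric series.

Several ingredients come from elsewhere. The entropy is Perelman's $\cW$-functional, in Ni's version for the linear heat equation \cite{Ni}. Its relation to conditional covariances is standard in information theory \cite{GSV}. Entropy and Fisher information along the heat flow were recently used in \cite{DGPR} to estimate, on thin sets, measures that solve a first-order PDE. Bounding a covariance by the radial energy is the idea behind \cite[Theorem 7.1]{NV}. The comparison maps of Section \ref{s:ext} go back to \cite{HL87,HKL}, and their combination with a lifting, like the degree argument in Section \ref{s:stab}, is taken from \cite{MMS}.

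\subsection{Outline of the article}
Section \ref{s:partial} lists the classical interior results that we use. Section \ref{s:entropy} contains the entropy inequality and the interior bound. Section \ref{s:ext} provides comparison maps, and Section \ref{s:bdry} estimates the singular set near the boundary. Theorems \ref{th:stab} and \ref{th:law} are proved in Sections \ref{s:stab} and \ref{s:law}; these two sections are independent of each other.

\subsection{Notation}
We put $m=n-3$ and write $\omega_m$ for the volume of the unit ball of $\R^m$, with $\omega_0=1$. Balls are open, and centered at $0$ unless stated otherwise. We set
\[
u_{z,r}(x)=u(z+rx),\qquad \theta_u(z,r)=r^{2-n}\int_{B_r(z)}|\nabla u|^2\dd x,\qquad \theta_u(z,0)=\lim_{r\to0}\theta_u(z,r).
\]
Further, $L=\{0\}\times\R^m=\sing\Psi$ and $\Theta=\theta_\Psi(0,1)$. A \emph{local minimizer} in an open set $U$ is a map that is a minimizer in every ball $B\Subset U$. Matrices carry the Hilbert--Schmidt norm.

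\section{Classical interior theory}\label{s:partial}

The next theorem collects what we need from regularity theory. Parts (1)--(3) are due to Schoen and Uhlenbeck \cite{SU1} and Luckhaus \cite{Luc}; see \cite[Chapters 2 and 3]{Sim}. Part (4) combines the stratification of the singular set \cite[Section 3.4]{Sim} with \cite[Lemma 5.2]{SU1} and the classification of Brezis, Coron, and Lieb \cite[Theorem 1.2]{BCL}.

\begin{theorem}\label{th:classical}
Let $u,u_k\in W^{1,2}(U,\cN)$ be local minimizers.
\begin{enumerate}
\item If $B_r(z)\subset U$, then
\begin{equation}\label{eq:mono}
\theta_u(z,r)-\theta_u(z,0)=2\int_{B_r(z)}\frac{|(y-z)\cdot\nabla u(y)|^2}{|y-z|^n}\dd y .
\end{equation}
\item There is $\eps_0(n,\cN)>0$ such that $z\in\sing u$ if and only if $\theta_u(z,0)\ge\eps_0$. Moreover, $\cH^{n-2}(\sing u)=0$.
\item If the energies of $u_k$ are locally bounded, a subsequence converges in $W^{1,2}_{loc}$ to a local minimizer $v$. On each compact subset of $U\setminus\sing v$, the maps of this subsequence are eventually smooth and converge uniformly.
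\item If $\cN=\Sph^2$, then for $\cH^m$-a.e.\ $z\in\sing u$ there are $r_j\to0$ and $O\in O(n)$ with $u_{z,r_j}\to\Psi\circ O$ in $W^{1,2}_{loc}(\R^n)$. At these points $\theta_u(z,0)=\Theta$.
\end{enumerate}
\end{theorem}

\section{Interior measure estimates by entropy}\label{s:entropy}

In this section $\cN$ is arbitrary, $u$ is a minimizer in $B_4$ with energy at most $\Lambda$, and $S=\sing u\cap\overline B_1$. Constants depend only on $n$, $\cN$, and $\Lambda$. We start with the fact that, near a singular point, $u$ varies in at least three directions.

\begin{lemma}[Nondegeneracy]\label{la:nondeg}
There is $c>0$ such that, for $z\in S$ and $0<r\le1$, the matrix
\[
A(z,r)=\Big(r^{2-n}\int_{B_r(z)}\partial_iu\cdot\partial_ju\dd y\Big)_{i,j}
\]
has at least three eigenvalues greater than or equal to $c$.
\end{lemma}

\begin{proof}
By \eqref{eq:mono}, the maps $u_{z,r}$ have energy at most $\Lambda$ in $B_2$. If the claim failed, Theorem \ref{th:classical}(3) would give a local minimizer $v$ in $B_2$, singular at $0$, whose matrix $A(0,1)$ has rank at most two. In $B_1$, the map $v$ would then be constant along the directions of an $(n-2)$-plane. Its singular set would contain an $(n-2)$-disc, contrary to Theorem \ref{th:classical}(2).
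\end{proof}

\subsection{The entropy of a measure}
Let $\nu$ be a compactly supported probability measure on $\R^n$. For $t>0$ put
\[
G_t(x)=(2\pi t)^{-n/2}e^{-|x|^2/2t},\qquad \varrho=G_t*\nu,\qquad \ell=\log\varrho,
\]
and define
\begin{align*}
\cW_\nu(t)&=-\int\Big(\ell+\frac t2|\nabla\ell|^2\Big)\varrho\dd x-\frac32\log(2\pi t),\\
F_\nu(t)&=\sup_{a\in\R^n}\,(2\pi t)^{-m/2}\int e^{-|z-a|^2/2t}\dd\nu(z).
\end{align*}
For each $x$, let $\Gamma=\Gamma(x,t)\ge0$ be the covariance matrix of the probability measure
\[
\mathrm d\nu_x(z)=\frac{G_t(x-z)}{\varrho(x)}\dd\nu(z).
\]
Differentiating under the integral sign, we find
\begin{equation}\label{eq:hess}
t\nabla\ell=\int(z-x)\dd\nu_x(z),\qquad t\nabla^2\ell=\frac\Gamma t-I .
\end{equation}
Since $\nu$ has compact support, $\ell$ and its derivatives grow at most polynomially in $x$, while $\varrho$ has Gaussian decay. This justifies the integrations by parts below. The next lemma is known \cite{Ni,Ham}; we include its proof.

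\begin{lemma}\label{la:W}
For all $t>0$,
\[
\cW_\nu'(t)=\frac1{2t}\int\Big(\Big|I-\frac\Gamma t\Big|^2-3\Big)\varrho\dd x
\qquad\text{and}\qquad
\cW_\nu(t)\ge-\log F_\nu(t).
\]
\end{lemma}

\begin{proof}
Let $\mathcal L=\partial_t-\frac12\Delta-\nabla\ell\cdot\nabla$. From $\partial_t\varrho=\frac12\Delta\varrho$ we get $\frac{\mathrm d}{\mathrm dt}\int f\varrho=\int(\mathcal Lf)\varrho$ and $\partial_t\ell=\frac12(\Delta\ell+|\nabla\ell|^2)$. Hence $\mathcal L\ell=-\frac12|\nabla\ell|^2$ and $\mathcal L|\nabla\ell|^2=-|\nabla^2\ell|^2$, so that
\[
\mathcal L\Big(\ell+\frac t2|\nabla\ell|^2\Big)=-\frac t2|\nabla^2\ell|^2 .
\]
Together with \eqref{eq:hess}, this is the first claim. Next, $\nabla^2\ell\ge-I/t$, so Taylor's formula gives
\[
\ell(x)+\frac t2|\nabla\ell(x)|^2\le\ell\big(x+t\nabla\ell(x)\big)\le\sup\ell=\log F_\nu(t)-\frac32\log(2\pi t).
\]
Integrating against $\varrho$ proves the second claim.
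\end{proof}

\subsection{Almost monotonicity}
We now show that, for measures on the singular set, the energy drop of $u$ pays for any failure of monotonicity of $\cW_\nu$.

\begin{theorem}[Entropy inequality]\label{th:entropy}
For every probability measure $\nu$ on $S$ and all $0<t<T\le1$,
\[
-\log F_\nu(t)\le\cW_\nu(t)\le\cW_\nu(T)+C\int\big(\theta_u(z,3)-\theta_u(z,0)\big)\dd\nu(z).
\]
\end{theorem}

\begin{proof}
Fix $x\in\R^n$ and $t=r^2\le1$. Let $z^*$ be a point of $S$ nearest to $x$, and set
\[
q(z)=r^{2-n}\int_{B_r(z^*)}|(y-z)\cdot\nabla u(y)|^2\dd y .
\]
This is a nonnegative quadratic polynomial in $z$, with quadratic part $z\cdot Az$, where $A=A(z^*,r)$. Let $\bar z$ be the mean of $\nu_x$, and let $e_1,e_2,e_3$ be orthonormal eigenvectors of $A$ with eigenvalues at least $c$. Then
\[
\int q\dd\nu_x=q(\bar z)+\tr(A\Gamma)\ge c\sum_{i=1}^3e_i\cdot\Gamma e_i ,
\]
and therefore
\begin{equation}\label{eq:three}
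\Big|I-\frac\Gamma t\Big|^2\ge\sum_{i=1}^3\Big(1-\frac{e_i\cdot\Gamma e_i}t\Big)^2\ge3-\frac2{ct}\int q\dd\nu_x .
\end{equation}
For $z\in S$ we have $|z^*-z|\le\min(2|x-z|,2)$, by the choice of $z^*$. Thus
\[
q(z)\le t^{1-n/2}\int_{B_3(z)}\mathbf 1_{\{|y-z|<\sqrt t+2|x-z|\}}\,|(y-z)\cdot\nabla u(y)|^2\dd y,
\]
a bound that no longer involves $z^*$. Insert it in \eqref{eq:three} and apply Lemma \ref{la:W}. Since $\varrho(x)\dd\nu_x(z)=G_t(x-z)\dd\nu(z)$, the substitution $x=z+\sqrt t\,\xi$ gives
\[
-\cW_\nu'(t)\le\frac1c\int_S\int_{\R^n}G_1(\xi)\int_{B_3(z)}\frac{\mathbf 1_{\{|y-z|<\sqrt t(1+2|\xi|)\}}}{t^{1+n/2}}\,|(y-z)\cdot\nabla u(y)|^2\dd y\dd\xi\dd\nu(z).
\]
The integral of the fraction over $t\in(0,\infty)$ equals $\frac2n(1+2|\xi|)^n|y-z|^{-n}$. As $\int G_1(\xi)(1+2|\xi|)^n\dd\xi<\infty$, the monotonicity formula \eqref{eq:mono} completes the proof.
\end{proof}

\begin{corollary}[The bound of Naber and Valtorta]\label{co:NV}
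For $0<\eps<1$, an $\eps$-separated subset of $S$ has at most $C\eps^{-m}$ points. In particular, $\cH^m(S)\le C$.
\end{corollary}

\begin{proof}
Let $\nu$ be uniformly distributed on $M$ such points. Separation gives $F_\nu(\eps^2)\le C\eps^{-m}/M$. At time $1$ we have $-\ell(x)\le C+\frac12(|x|+1)^2$, so $\cW_\nu(1)\le C$. Also $\theta_u(z,3)\le\Lambda$ on $S$. Theorem \ref{th:entropy} now gives $\log(M\eps^m)\le C$. A maximal $\eps$-separated set yields a cover of $S$ by $C\eps^{-m}$ balls of radius $\eps$, and the bound for $\cH^m(S)$ follows.
\end{proof}

\section{Comparison maps and liftings}\label{s:ext}

Here we bring in the assumption on $\pi_1(\cN)$. We first treat simply connected targets and then pass to the universal cover.

\subsection{The extension property}
Let $\cN$ be simply connected, and let $K$ be a large cube around it. Hardt and Lin \cite[Lemma 6.1]{HL87} construct a closed set $Y\subset K\setminus\cN$, contained in finitely many planes of codimension three, and a locally Lipschitz retraction $P\colon K\setminus Y\to\cN$. It satisfies $|\nabla P|\le C/\dist(\cdot,Y)$ and is the nearest point projection near $\cN$. We repeat their averaging argument in order to record a localized estimate.

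\begin{lemma}\label{la:ext}
Let $\cN$ be simply connected, $U$ a bounded Lipschitz domain, and $f\in W^{1,2}(U,\R^d)$ a map with $\cN$-valued trace. Then there is $g\in W^{1,2}(U,\cN)$ with the same trace and
\[
\int_U|\nabla g|^2\le\int_U|\nabla f|^2+C(\cN)\int_{\{f\notin\cN\}}|\nabla f|^2 .
\]
\end{lemma}

\begin{proof}
After truncation, $f$ takes values in a fixed cube lying well inside $K$. For $a$ in a small ball $B_\kappa\subset\R^d$, the map $P_a=P(\cdot-a)$ restricts to a diffeomorphism of $\cN$ that is $C^1$-close to the identity. The integral $\int_{B_\kappa}\dist(y-a,Y)^{-2}\dd a$ is bounded uniformly in $y$. By Fubini's theorem, we can therefore choose $a$ such that $f-a\notin Y$ a.e.\ and
\[
\int_{\{f\notin\cN\}}\frac{|\nabla f|^2}{\dist(f-a,Y)^2}\le C\int_{\{f\notin\cN\}}|\nabla f|^2 .
\]
Approximating $P$ by the Lipschitz maps $\min(1,j\dist(\cdot,Y))P$, we see that $P_a\circ f\in W^{1,2}$, with gradient at most $C|\nabla f|/\dist(f-a,Y)$. Set $g=(P_a|_{\cN})^{-1}\circ P_a\circ f$. Then $|g-f|\le C\dist(f,\cN)$. So $g$ and $f$ have the same trace, and $\nabla g=\nabla f$ a.e.\ on $\{f\in\cN\}$. The estimate follows.
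\end{proof}

\begin{lemma}[Caccioppoli inequality]\label{la:cacc}
Let $\cN$ be simply connected, and let $u$ be a minimizer in a bounded Lipschitz domain $U$. If $v\in W^{1,2}(U,\R^d)$ has the same trace as $u$ on $\partial U\cap B_{2R}$, which may be empty, then
\[
\int_{U\cap B_R}|\nabla u|^2\le C(\cN)\int_{U\cap B_{2R}}\big(R^{-2}|u-v|^2+|\nabla v|^2\big).
\]
\end{lemma}

\begin{proof}
Write $e(\rho)=\int_{U\cap B_\rho}|\nabla u|^2$. For $R\le\rho<\rho'\le2R$, take a standard cutoff $\eta$ supported in $B_{\rho'}$ and equal to $1$ on $B_\rho$. Lemma \ref{la:ext} for $f=u+\eta(v-u)$ and the minimality of $u$ give
\[
e(\rho)\le C\int_{U\cap B_{\rho'}}|\nabla f|^2\le C\big(e(\rho')-e(\rho)\big)+C\int_{U\cap B_{2R}}\Big(\frac{|u-v|^2}{(\rho'-\rho)^2}+|\nabla v|^2\Big).
\]
Move $Ce(\rho)$ to the left and divide by $C+1$. The coefficient of $e(\rho')$ is then less than $1$, and iteration over radii with geometrically decreasing gaps \cite[Chapter V, Lemma 3.1]{Gia} gives the claim.
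\end{proof}

\subsection{Passing to the universal cover}
From now on $\pi_1(\cN)$ is finite. The Riemannian universal cover $\pi\colon\tN\to\cN$ is then compact, and we embed it isometrically in a Euclidean space. If $U$ is bi-Lipschitz equivalent to a ball, every $u\in W^{1,2}(U,\cN)$ has a lifting $\tilde u\in W^{1,2}(U,\tN)$ with $|\nabla\tilde u|=|\nabla u|$, unique up to a deck transformation \cite[Theorem 1]{BC}. Competitors for $\tilde u$ project to competitors for $u$ of equal energy. So a lifting of a minimizer is a minimizer, and by Theorem \ref{th:classical}(2) it has the same singular set.

\begin{corollary}\label{co:int}
If $u$ is a minimizer in $B_{8r}(z)$, then $\mu_u(\overline B_r(z))\le C(n,\cN)\,r^m$.
\end{corollary}

\begin{proof}
Lemma \ref{la:cacc} for $\tilde u$ and $v=0$ gives $\theta_u(z,4r)\le C$. Apply Corollary \ref{co:NV} to $u_{z,r}$.
\end{proof}

We also need to control the trace of a lifting. Estimates of the following kind are due to Mironescu and Van Schaftingen \cite{MVS}. We prove ours by halving segments, a device also used in \cite{VS}.

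\begin{lemma}\label{la:lift}
Let $Q\subset\R^{n-1}$ be a cube, $\frac12<\sigma<1$, and $p>2$. If $\psi\in W^{1/2,2}(Q,\tN)$ and $\vp=\pi\circ\psi$, then
\[
[\psi]_{W^{1/2,2}(Q)}\le C(Q,\cN,\sigma,p)\,[\vp]_{W^{\sigma,p}(Q)} .
\]
\end{lemma}

\begin{proof}
By H\"older's inequality it is enough to bound $[\psi]_{W^{\sigma,p}(Q)}$. Fix $\kappa>0$ such that $|y-y'|\le C|\pi(y)-\pi(y')|$ whenever $y,y'\in\tN$ and $|y-y'|\le\kappa$. Call a pair $(x,x+h)$ of points of $Q$ \emph{long} if $|\psi(x+h)-\psi(x)|>\kappa$. Let $a(h)$ be the measure of the set of $x$ for which this pair is long, and let
\[
b(h)=\int_{Q\cap(Q-h)}|\vp(x+h)-\vp(x)|^p\dd x .
\]
If a pair is long and neither of its halves is, then on one half the increment of $\psi$ has size in $(\kappa/2,\kappa]$, so that of $\vp$ is bounded below. Hence $a(2h)\le2a(h)+Cb(h)$, and by iteration
\[
a(h)\le2^ja(2^{-j}h)+C\sum_{i=1}^j2^ib(2^{-i}h).
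\]
Since $\psi\in W^{1/2,2}$, we have $\int a(h)|h|^{-n}\dd h<\infty$. By scaling, $\sum_{j\ge0}2^ja(2^{-j}h)$ is integrable on every annulus, so its terms tend to $0$ for a.e.\ $h$. Letting $j\to\infty$ and integrating, we obtain
\[
\int\frac{a(h)}{|h|^{n-1+\sigma p}}\dd h\le C\sum_{i\ge1}2^{i(1-\sigma p)}\int\frac{b(h)}{|h|^{n-1+\sigma p}}\dd h\le C[\vp]^p_{W^{\sigma,p}(Q)},
\]
because $\sigma p>1$. As $\tN$ is bounded, this controls the contribution of long pairs to $[\psi]^p_{W^{\sigma,p}(Q)}$. The remaining pairs are controlled by the choice of $\kappa$.
\end{proof}

\section{Boundary regularity}\label{s:bdry}

The goal of this section is Theorem \ref{th:layer}, which bounds the singular set in a layer around $\partial\Omega$. We write $H=\{x_n>0\}$ and $B_R^+=B_R\cap H$.

\subsection{Constant boundary data}
The following result is a global form of the nonexistence of boundary tangent maps \cite{SU2}, \cite[Theorem 5.7]{HL87}. As in \cite{HL87}, the idea is to move the center into the domain.

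\begin{theorem}[Liouville theorem]\label{th:liouville}
Let $\cN$ be simply connected. Suppose that $u\in W^{1,2}_{loc}(\R^n,\cN)$ is a local minimizer in $H$ and equals a constant $c$ outside $H$. Then $u\equiv c$.
\end{theorem}

\begin{proof}
\textsc{Step 1 (minimality up to the boundary).} Let $w$ be a competitor for $u$ in $B_R^+$, extended by $u$. For $h>0$ put
\[
f=u+\min\big(1,(x_n/h-1)_+\big)(w-u),\qquad T_h=B_R^+\cap\{x_n<2h\}.
\]
Then $f=w$ outside $T_h$, and $f-u$ is supported inside some ball $B\Subset H$. Lemma \ref{la:ext} in $B$ and Poincar\'e's inequality on vertical segments give
\[
\int_{B_R^+}|\nabla u|^2-\int_{B_R^+}|\nabla w|^2\le C\int_{T_h}|\nabla f|^2\le C\int_{T_h}\big(|\nabla u|^2+|\nabla w|^2\big).
\]
Letting $h\to0$, we see that $u$ is a minimizer in every $B_R^+$. Lemma \ref{la:cacc} then gives
\begin{equation}\label{eq:growth}
\theta_u(0,R)\le CR^{-n}\int_{B_{2R}}|u-c|^2\le C .
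\end{equation}

\textsc{Step 2 (monotonicity at all points of $\overline H$).} Let $z\in\overline H$. A ray from $z$ that leaves $H$ does not return to it. So, for a.e.\ $r$, the $0$-homogeneous extension of $u|_{\partial B_r(z)}$ to $B_r(z)$ equals $c$ outside $H$ and is a competitor. This gives
\[
\int_{B_r(z)}|\nabla u|^2\le\frac r{n-2}\int_{\partial B_r(z)}|\nabla u|^2,
\]
which means that $\theta_u(z,r)$ is nondecreasing in $r$. Its limit $\theta_\infty$ as $r\to\infty$ is finite by \eqref{eq:growth}, and does not depend on $z$.

\textsc{Step 3 (blow-down).} Choose $R_j\to\infty$ such that $u_j=u_{0,R_j}$ converges weakly in $W^{1,2}_{loc}(\R^n)$ and $|\nabla u_j|^2\dd x$ converges weakly to a measure $\gamma$ on $\overline H$. By Step 2, $\gamma(B_r(z))\le\theta_\infty r^{n-2}$ for $z\in\overline H$, with equality for $z=0$. Hence
\[
g(z)=\int e^{-|x-z|^2}\dd\gamma(x)=\int_0^\infty2re^{-r^2}\gamma(B_r(z))\dd r
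\]
attains its maximum over $\overline H$ at $0$. Therefore
\[
0\ge\partial_ng(0)=2\int x_ne^{-|x|^2}\dd\gamma(x),
\]
which forces $\gamma(H)=0$. The weak limit of $u_j$ thus has zero gradient, and so it equals $c$. By Rellich's theorem and \eqref{eq:growth}, $\theta_u(0,R_j)\to0$. Thus $\theta_\infty=0$, and $u\equiv c$.
\end{proof}

\subsection{Small boundary data}
Let $Q_\lambda=(-\lambda,\lambda)^{n-1}$. A Lipschitz function $\alpha$ on $Q_\lambda$ with $\alpha(0)=0$ defines the \emph{graph domain}
\[
D_\lambda=\{(\hat x,x_n)\colon \hat x\in Q_\lambda,\ 0<x_n-\alpha(\hat x)<\lambda\}.
\]
We call the graph of $\alpha$ its \emph{base}, and regard maps on the base as maps on $Q_\lambda$.

\begin{proposition}[Regularity criterion]\label{pr:crit}
Let $\frac12<\sigma<1$ and $p>2$. There are $\lambda>1$ and $\eps>0$, depending only on $n,\cN,\sigma,p$, with the following property. If $\Lip\alpha\le\eps$, and $u$ is a minimizer in $D_\lambda$ whose trace $\vp$ on the base satisfies $[\vp]_{W^{\sigma,p}(Q_\lambda)}\le\eps$, then $(0,\dots,0,1)\notin\sing u$.
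\end{proposition}

\begin{proof}
Otherwise, for each integer $k\ge2$ there are counterexamples with $\lambda=k$ and $\eps$ arbitrarily small. Lift them to $\tN$. By Lemma \ref{la:lift} and the trace theorem, we can choose such a lifting $u_k\colon D_k\to\tN$, with $\Lip\alpha_k\le k^{-2}$, together with a vector-valued map $v_k$ such that
\[
v_k=u_k\ \text{ on the base},\qquad \int_{D_k}|\nabla v_k|^2\le\frac1k .
\]
After truncation, the $v_k$ are uniformly bounded.

For fixed $R$ and large $k$, the set $\partial D_k\cap B_{2R}$ lies in the base. So Lemma \ref{la:cacc} bounds the energy of $u_k$ in $D_k\cap B_R$, and $u_k-v_k$, extended by zero below the base, is bounded in $W^{1,2}(B_R)$. Along a subsequence, the following hold:
\begin{itemize}
\item $u_k$ converges to a local minimizer $u$ in $H$ that is singular at $(0,\dots,0,1)$, by Theorem \ref{th:classical}(3);
\item $v_k$ converges in $L^2_{loc}(H)$ to a constant $c$;
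\item the extended maps $u_k-v_k$ converge weakly in $W^{1,2}_{loc}(\R^n)$ to $(u-c)\mathbf 1_H$.
\end{itemize}
Thus $u$ has trace $c$, so $c\in\tN$, and the extension of $u$ by $c$ contradicts Theorem \ref{th:liouville}.
\end{proof}

\subsection{Summation over scales}

\begin{theorem}[Boundary layer estimate]\label{th:layer}
Let $\Omega$ be a bounded $C^1$ domain, $\frac12<s<1$, and $sp\ge2$. There are $r_0>0$ and $C$ such that, for every minimizer $u\colon\Omega\to\cN$ with trace $\vp$ and every $0<\rho\le r_0$,
\[
\mu_u\big(\{\dist(\cdot,\partial\Omega)<\rho\}\big)\le C\iint_{\substack{x,y\in\partial\Omega\\|x-y|<C\rho}}\frac{|\vp(x)-\vp(y)|^p}{|x-y|^{n-1+sp}}\dd x\dd y .
\]
\end{theorem}

\begin{proof}
Fix $\sigma\in(\frac12,s)$, and let $\Phi(x,y)=|\vp(x)-\vp(y)|^p|x-y|^{-(n-1+\sigma p)}$. For $r=2^{-j}\rho$, $j\ge1$, set
\[
S_r=\{z\in\sing u\colon r\le\dist(z,\partial\Omega)<2r\}.
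\]
Given $z\in S_r$, move a nearest boundary point to the origin, then rotate and rescale so that $z=(0,\dots,0,1)$. If $r_0\le1$ is small enough, the rescaled domain contains a graph domain $D_\lambda$ with $\Lip\alpha\le\eps$, whose base lies on the boundary. Proposition \ref{pr:crit} gives, after scaling back,
\[
r^{n-1-\sigma p}\le C\iint_{(\partial\Omega\cap B_{Kr}(z))^2}\Phi,\qquad K=K(n,\lambda).
\]
Let $z$ run through a maximal $\frac r8$-separated subset of $S_r$. The balls $B_{Kr}(z)$ have bounded overlap. The balls $\overline B_{r/8}(z)$ cover $S_r$, and by Corollary \ref{co:int} each has $\mu_u$-measure at most $Cr^{n-3}$. Since $r\le1$ and $sp\ge2$, it follows that
\[
\mu_u(S_r)\le Cr^{\sigma p-2}\iint_{|x-y|<2Kr}\Phi\le Cr^{(\sigma-s)p}\iint_{|x-y|<2Kr}\Phi .
\]
Now sum over $j$. For fixed $x,y$, only the radii $r>|x-y|/2K$ contribute, and the sum of $r^{(\sigma-s)p}$ over these is at most $C|x-y|^{(\sigma-s)p}$.
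\end{proof}

The case $s=1$ will be reduced to $s=\frac34$ by the Gagliardo--Nirenberg inequality \cite{BM}: for $p\ge2$,
\begin{equation}\label{eq:GN}
\|f\|^{4p/3}_{W^{3/4,4p/3}(\partial\Omega)}\le C\|f\|_{L^\infty(\partial\Omega)}^{p/3}\|f\|^p_{W^{1,p}(\partial\Omega)} .
\end{equation}
This change of exponents preserves the product $sp$.

\section{Stability of singularities}\label{s:stab}

In this section $\cN=\Sph^2$. We first measure the singular set of a minimizer close to $\Psi$, and then deduce Theorem \ref{th:stab} by differentiation of measures.

\subsection{Minimizers close to $\Psi$}

\begin{lemma}\label{la:local}
For each $\eps>0$ there is $\delta>0$ such that every minimizer $w\colon B_4\to\Sph^2$ with $\|w-\Psi\|_{W^{1,2}(B_4)}<\delta$ satisfies $|\mu_w(\overline B_1)-\omega_m|<\eps$.
\end{lemma}

\begin{proof}
Let $w_k\to\Psi$ in $W^{1,2}(B_4)$ be minimizers, and put $S_k=\sing w_k\cap\overline B_1$. The numbers $M_k=\cH^m(S_k)$ are bounded by Corollary \ref{co:NV}. We may assume that $M_k\to M$, and we must show that $M=\omega_m$. By Theorem \ref{th:classical}(3), the sets $S_k$ accumulate only on $L$, and $w_k\to\Psi$ locally uniformly off $L$.

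\textsc{Step 1 (lower bound).} Fix $0<\tau<\frac12$. For large $k$ and all $|x''|\le1-\tau$, the map $w_k$ has degree one on $\partial B^3_\tau\times\{x''\}$. It therefore has a singular point in $B^3_\tau\times\{x''\}\subset B_1$. Projecting onto $L$ gives $M\ge\omega_m(1-\tau)^m$, and so $M\ge\omega_m$.

\textsc{Step 2 (entropy at small times).} A set of finite $\cH^m$-measure has upper convex density at most one at $\cH^m$-a.e.\ point \cite[Theorem 2.3]{Fal}. By this fact, Egorov's theorem, and Theorem \ref{th:classical}(4), there are compact sets $S_k'\subset S_k$ of measure $M_k'\to M$ and radii $r_k>0$ such that $\theta_{w_k}(\cdot,0)=\Theta$ on $S_k'$ and
\[
\cH^m(S_k'\cap B_r(a))\le(1+\tfrac1k)\,\omega_mr^m\qquad\text{for all }a\in\R^n,\ r\le r_k .
\]
Let $\nu_k=\cH^m\llcorner S_k'/M_k'$. The layer cake formula gives $\limsup_{t\to0}F_{\nu_k}(t)\le(1+\frac1k)/M_k'$. By Theorem \ref{th:entropy}, for $0<T\le1$,
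\[
\log\frac{M_k'}{1+1/k}\le\cW_{\nu_k}(T)+C\int\big(\theta_{w_k}(z,3)-\Theta\big)\dd\nu_k(z).
\]
Along a subsequence, $\nu_k$ converges weakly to a probability measure $\nu$ on $L\cap\overline B_1$. The last integral tends to $0$, because $\theta_{w_k}(\cdot,3)\to\theta_\Psi(\cdot,3)$ uniformly on $\overline B_1$, and the limit is continuous and equals $\Theta$ on $L$. Also $\cW_{\nu_k}(T)\to\cW_\nu(T)$, by \eqref{eq:hess} and dominated convergence. Hence $\log M\le\cW_\nu(T)$.

\textsc{Step 3 (entropy of a flat measure).} Since $\nu$ lives on $L$, the density $G_T*\nu$ is the product of a Gaussian in $x'$ and a probability density $\varrho_1$ in $x''$. The Gaussian factor exactly cancels the term $\frac32\log(2\pi T)$. Dropping the remaining gradient term and using Jensen's inequality, we get
\[
\cW_\nu(T)\le-\int_{\R^m}\varrho_1\log\varrho_1\le\log\int_{\R^m}e^{-\zeta}+\int_{\R^m}\zeta\varrho_1,
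\qquad\zeta=T^{-1/4}\dist(\cdot,B^m_1).
\]
As $T\to0$, we have $\int e^{-\zeta}\to\omega_m$ and $\int\zeta\varrho_1\le CT^{1/4}\to0$. Thus $M\le\omega_m$.
\end{proof}

\subsection{The global statement}

\begin{proof}[Proof of Theorem \ref{th:stab}]
By \eqref{eq:GN}, applied to $\vp$ and $\vp_k-\vp$, we may assume that $s<1$.

\textsc{Step 1 (convergence of minimizers).} Since $W^{s,p}\subset W^{1/2,2}$, the maps $\vp_k-\vp$ have extensions $v_k\to0$ in $W^{1,2}(\Omega,\R^3)$. Let $w\in W^{1,2}(\Omega,\Sph^2)$ be any map with trace $\vp$; one exists by Lemma \ref{la:ext}. Let $\eta$ be a cutoff equal to $1$ on $\partial\Omega$ and supported in its $h$-neighborhood. Apply Lemma \ref{la:ext} to $w+\eta v_k$, and let $k\to\infty$ and then $h\to0$. This gives $\limsup E(u_k)\le E(w)$. So a subsequence converges weakly to a minimizer $u$ with trace $\vp$. The choice $w=u$ shows that the convergence is strong.

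\textsc{Step 2 (the limit measure).} Suppose now that $u_k\to u$ in $W^{1,2}(\Omega)$. By Theorem \ref{th:layer} and the strong convergence of $\vp_k$, the mass of $\mu_{u_k}$ within distance $\rho$ of $\partial\Omega$ tends to $0$ with $\rho$, uniformly in $k$. By Corollary \ref{co:int}, the total masses are bounded. Let $\gamma$ be any subsequential weak limit of $\mu_{u_k}$ on $\overline\Omega$. Then $\gamma(\partial\Omega)=0$, and $\gamma$ is concentrated on $\sing u$ by Theorem \ref{th:classical}(3). Moreover $\gamma(B_r(z))\le Cr^m$ whenever $B_{8r}(z)\subset\Omega$, so $\gamma$ vanishes on $\cH^m$-null sets.

\textsc{Step 3 (identification).} Thus $(\gamma+\mu_u)$-a.e.\ $z$ is a point as in Theorem \ref{th:classical}(4). Perturbing the radii $r_j$ slightly, we may assume that $\gamma(\partial B_{r_j}(z))=0$. For each large $j$, Lemma \ref{la:local} applies, after a rotation, to $u_{z,r_j}$ and to $(u_k)_{z,r_j}$ for all large $k$. Letting $k\to\infty$ and then $j\to\infty$, we find
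\[
\lim_{j\to\infty}r_j^{-m}\gamma(\overline B_{r_j}(z))=\omega_m=\lim_{j\to\infty}r_j^{-m}\mu_u(\overline B_{r_j}(z)).
\]
By Besicovitch's differentiation theorem, $\gamma$ has density $\frac12$ with respect to $\gamma+\mu_u$. That is, $\gamma=\mu_u$. On the compact set $\overline\Omega$, weak convergence implies convergence in $d_W$, by the Arzel\`a--Ascoli theorem. This proves the first assertion, and the second follows from it by contradiction.
\end{proof}

\section{The linear law}\label{s:law}

In view of Theorem \ref{th:layer}, it remains to handle singular points far from the boundary.

\begin{proof}[Proof of Theorem \ref{th:law}]
If $s=1$, apply \eqref{eq:GN} to $\vp$ minus its mean, and use Poincar\'e's inequality on the connected manifold $\partial\Omega$. This gives $[\vp]^{4p/3}_{W^{3/4,4p/3}}\le C[\vp]^p_{W^{1,p}}$, so we may assume that $s<1$.

Theorem \ref{th:layer} gives the desired bound outside $\Omega_0=\{z\in\Omega\colon\dist(z,\partial\Omega)\ge r_0\}$. By Corollary \ref{co:int}, $\mu_u(\Omega_0)\le C(\Omega,\cN,r_0)$. It therefore suffices to show that $\Omega_0$ contains no singular point when $[\vp]_{W^{s,p}}$ is small. By Theorem \ref{th:classical}(1) and (2), this follows from the claim that minimizers $u_k$ with $[\vp_k]_{W^{s,p}}\to0$ satisfy $E(u_k)\to0$ along a subsequence.

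To prove the claim, cover $\partial\Omega$ by the bases $\Sigma_i$ of finitely many graph domains $D^i\subset\Omega$. Choose them so small that any two whose bases meet lie in a common graph domain inside $\Omega$. Let $\psi_k^i$ be the trace on $\Sigma_i$ of a lifting of $u_k|_{D^i}$. By Lemma \ref{la:lift}, $[\psi^i_k]_{W^{1/2,2}(\Sigma_i)}\to0$. Along a subsequence, $\vp_k$ converges in $L^2$ to a constant $c$, and each $\psi_k^i$ converges to a point of $\pi^{-1}(c)$. After composing with deck transformations, all these points equal one point $\tilde c$.

On $\Sigma_i\cap\Sigma_j$, the maps $\psi_k^i$ and $\psi_k^j$ differ by a single deck transformation. For large $k$ it is the identity, because no other one fixes $\tilde c$. So the $\psi_k^i$ glue to liftings $\psi_k$ of $\vp_k$, and $\psi_k\to\tilde c$ in $W^{1/2,2}(\partial\Omega)$. The trace theorem and Lemma \ref{la:ext} provide extensions $g_k\colon\Omega\to\tN$ of $\psi_k$ with $E(g_k)\to0$. Finally, $E(u_k)\le E(\pi\circ g_k)\to0$.
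\end{proof}

\section{Final remarks}\label{s:final}

If $s=1$ and $\partial\Omega$ is disconnected, the same proof gives the linear law with the term $\int_{\partial\Omega}\int_{\partial\Omega}|\vp(x)-\vp(y)|^p\dd x\dd y$ added to $[\vp]^p_{W^{1,p}(\partial\Omega)}$. Some such term is necessary, as the following example shows.

Take $n=3$ and $\cN=\Sph^2$. For small $\delta$, let $\{a_i\}$ be a maximal $4\delta$-separated subset of $\partial B_1$, and set $\Omega_\delta=B_2\setminus\bigcup_i\overline B_\delta(a_i)$. Prescribe the value $a_i$ on $\partial B_\delta(a_i)$ and a fixed constant on $\partial B_2$. These data have zero gradient. They are also uniformly Lipschitz, so by Lemma \ref{la:ext} the minimizers $u_\delta$ have bounded energy.

Extend $u_\delta$ by constants into the holes, and let $u$ be a weak limit as $\delta\to0$. The holes occupy a fixed proportion of every cap of $\partial B_1$, so compactness of the trace gives $u(x)=x$ on $\partial B_1$. The map $u$ is a local minimizer in $B_1$, and hence a minimizer there, by the cutoff in Step 1 of the proof of Theorem \ref{th:liouville}. Thus $u=x/|x|$ in $B_1$ \cite[Theorem 7.1]{BCL}. For small $\delta$ along the sequence, $u_\delta$ has degree one on $\partial B_{1/2}$ and is therefore singular.

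\end{document}
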